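\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cAut}{\mathcal{A}ut}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
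\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A short proof of the twisted Rouquier isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olsson proved that the identity component of the automorphism group of a $\Gm$-gerbe over a smooth projective variety is an invariant of the twisted derived category. We give a short proof over an arbitrary field. Its main step is a local lemma on complexes of free modules, which takes the place of deformation theory and the Grothendieck existence theorem.
\end{abstract}

\maketitle

\section{Statements of results}

Fix a field $k$. By a \emph{variety} we mean a smooth, projective, geometrically connected $k$-scheme. The symbol $D(-)$ stands for the bounded derived category of coherent sheaves, and all functors applied to complexes are derived.

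For $k$ algebraically closed, Rouquier \cite[Th\'eor\`eme 4.18]{Rouquier} showed that the algebraic group $\Pic^0_X\rtimes\Aut^0_X$ of a variety $X$ depends only on $D(X)$. Olsson \cite{Olsson} extended this to derived categories twisted by a Brauer class. Our aim is to give a simpler proof of his theorem, which is \ref{T:main} below. We also prove the two theorems on which its formulation rests. The three statements correspond to \cite[1.1, 1.7 and 1.9]{Olsson}.

Let $\cX\to X$ be a $\Gm$-gerbe over a variety, of class $\alpha\in H^2(X,\Gm)$. For a $k$-scheme $S$, let $\cAut_{\cX}(S)$ be the groupoid of $S$-automorphisms of $\cX_S$ that act as the identity on the stabilizers $\Gm$.

\begin{thm}\label{T:aut}
(1) The stack $\cAut_{\cX}$ is a $\Gm$-gerbe over a group scheme $\Aut_{\cX}$ locally of finite type over $k$. In particular it is algebraic.

(2) There is an exact sequence $1\to\Pic_X\to\Aut_{\cX}\to\Aut_X$.

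(3) If $\alpha$ comes from $H^2(X,\mu_N)$ with $N$ invertible in $k$, then the map of identity components $\Aut^0_{\cX}\to\Aut^0_X$ is flat and surjective.
\end{thm}

Only part (1) is needed for the main theorem. The kernel of the map in (3) is discussed in \ref{R:kernel}.

\begin{pg}\label{P:def}
A complex on a product of $\Gm$-gerbes decomposes according to the characters by which the stabilizers act. We call these characters \emph{weights} and indicate them by superscripts. Thus the twisted derived category is $D(X,\alpha)=D(\cX)^{(1)}$. For $\sigma\in\cAut_{\cX}(S)$ put
$$
\Gamma_\sigma=(\id,\sigma)\colon\cX_S\to(\cX\times\cX)_S,\qquad
\cO_\sigma=(\Gamma_{\sigma*}\cO_{\cX_S})^{(-1,1)}.
$$
Let $\cR_{\cX}(S)$ be the groupoid of perfect complexes on $(\cX\times\cX)_S$ whose fiber at each geometric point $\bar s\to S$ is isomorphic to $\cO_\sigma$ for some $\sigma\in\cAut_{\cX}(\bar s)$. Such a complex has weight $(-1,1)$, because its other components are perfect with zero fibers.
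\end{pg}

\begin{thm}\label{T:R}
The functor $\sigma\mapsto\cO_\sigma$ is an equivalence $\cAut_{\cX}\to\cR_{\cX}$ taking composition to convolution. Hence $\cR_{\cX}$ is an algebraic group stack locally of finite type over $k$, and is a $\Gm$-gerbe over $\Aut_{\cX}$.
\end{thm}

Write $\cR^0_{\cX}$ for the identity component of $\cR_{\cX}$. Let $\cY\to Y$ be a second $\Gm$-gerbe over a variety, of class $\beta$.

\begin{thm}\label{T:main}
Let $K\in D(\cX\times\cY)^{(-1,1)}$, and suppose that
$$
\Phi^K\colon D(X,\alpha)\to D(Y,\beta),\qquad F\mapsto\pr_{2*}(\pr_1^*F\otimes K)
$$
is an equivalence. Then $K$ is invertible under convolution, and conjugation by $K$ is an isomorphism of group stacks $\cR^0_{\cX}\to\cR^0_{\cY}$. In particular $\Aut^0_{\cX}\simeq\Aut^0_{\cY}$ as group schemes over $k$.
\end{thm}

\subsection{The method}
The essential point is that if one fiber of a family of kernels has the form $\cO_\sigma$, then the family has this form over a neighborhood of that fiber. The proof in \cite[5.5]{Olsson} passes to the locus where the kernel gives an equivalence, then to a strict henselization, and then, by the Grothendieck existence theorem on an auxiliary $\mu_N$-gerbe, to artinian rings. There $\sigma$ is lifted one small extension at a time.

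We use instead that $\cO_\sigma$ is a line bundle on its support. This is a local property, so the gerbe has no bearing on it, and a minimal free complex shows that it spreads out from a fiber (\ref{L:local}). The support is then a flat family of subschemes of $X\times X$, and in such a family it is an open condition to be the graph of an automorphism. The argument applies directly over any base scheme.

The two supporting steps use a twisted vector bundle. We invert $K$ with the K\"unneth formula, so that Grothendieck duality and adjunction maps between kernels are not needed. We obtain $\Aut_{\cX}$ as an open subscheme of a classical Picard scheme, so that no representability theorem for Picard stacks of algebraic stacks is needed.

\subsection{Earlier work}
In the untwisted case Rouquier \cite[\S4.4]{Rouquier} also works over a Zariski neighborhood on which the kernel is a sheaf, and he suggests an extension to finite $\cO_X$-algebras. Rosay \cite{Rosay} deduces the untwisted theorem by comparing two open subgroups of the group of all autoequivalences. Our last step follows him, and is close to the argument that Olsson attributes to Schnell. Rosay obtains openness from the representability of that larger group and an infinitesimal criterion, neither of which is used here.

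The flatness in \ref{L:local} is a form of Bridgeland's lemma \cite[4.3]{Bridgeland}, and recognizing a kernel as a line bundle on a graph is familiar from \cite[5.23]{Huybrechts}. Lemma \ref{L:dictionary} and the local constancy argument for \ref{T:aut}(3) are in substance in \cite{Olsson}; we include their proofs. For generation by exterior products see \cite[\S3.4]{BvdB}, and for the study of twisted sheaves through Brauer--Severi schemes see \cite{Yoshioka}.

\section{Twisted sheaves}

\begin{pg}\label{P:cited}
Besides base change and the projection and K\"unneth formulas, we quote the following results.
\begin{enumerate}
\item[(a)] (Gabber, de Jong; see \cite[4.2.1]{CTS}.) A $\Gm$-gerbe over a variety carries a nonzero vector bundle of weight $1$.

\item[(b)] (Grothendieck; see \cite[\S5.6 and 9.4.8]{FGA}.) For a variety $X$, the functor $\Aut_X$ is a scheme locally of finite type over $k$. If $G$ is locally noetherian and $B\to G$ is flat and locally projective with integral geometric fibers, then $\Pic_{B/G}$ is a scheme locally of finite type over $G$.

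\item[(c)] (\cite[11.3.7]{EGA}.) Let $V\to S$ be locally of finite presentation, and let $u\colon M\to M'$ be a map of finitely presented $\cO_V$-modules with $M'$ flat over $S$. If the restriction of $u$ to the fiber through $v\in V$ is injective at $v$, then near $v$ the map $u$ is injective with $S$-flat cokernel.

\item[(d)] (\cite[Tag 05XD]{Stacks}.) Let $f$ be a morphism of proper, flat, finitely presented $S$-schemes. The points $s\in S$ for which $f_s$ is an isomorphism form an open set, over which $f$ is an isomorphism.
\end{enumerate}
Recall also that an open subgroup $H$ of a group scheme $G$ locally of finite type over $k$ is closed, since over $\bar k$ its complement is a union of cosets. Hence $H^0=G^0$.
\end{pg}

\begin{pg}\label{P:gerbe}
Let $p\colon\cG\to\cT$ be a $\Gm$-gerbe over an algebraic stack. Pullback identifies quasi-coherent sheaves and perfect complexes on $\cT$ with those of weight $0$ on $\cG$, and $p_*$ kills all other weights (see \cite[\S2]{Lieblich}). A section $s\colon\cT\to\cG$ is a $\Gm$-torsor over $\cG$, so $s_*\cO_{\cT}=\bigoplus_{n\in\mathbf Z}L^{\otimes n}$ for a line bundle $L$ of weight $1$. The functor $s\mapsto L$ is an equivalence from sections to line bundles of weight $1$. Indeed, this is local on $\cT$, and for $\cG=\cT\times B\Gm$ both sides are the groupoid of line bundles on $\cT$.

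For $a\in\Aut_X(S)$ let $Z_a\subset(X\times X)_S$ be the graph of $a$, and let $i_a\colon\cZ_a\hookrightarrow(\cX\times\cX)_S$ be its preimage.
\end{pg}

\begin{lem}\label{L:dictionary}
The groupoid $\cAut_{\cX}(S)$ is equivalent, functorially in $S$, to the groupoid of pairs $(a,L)$ with $a\in\Aut_X(S)$ and $L$ a line bundle of weight $(-1,1)$ on $\cZ_a$. If $\sigma$ corresponds to $(a,L)$, then $\cO_\sigma=i_{a*}L$.
\end{lem}

\begin{proof}
Every automorphism of $\cX_S$ lies over a unique $a\in\Aut_X(S)$. Fix $a$. The first projection $\cZ_a\to\cX_S$ is a $\Gm$-gerbe, and its sections are the graphs of the morphisms $\sigma\colon\cX_S\to\cX_S$ over $a$. By \ref{P:gerbe} these correspond to the line bundles $L$ on $\cZ_a$ of weight $1$ in the second variable, and $\Gamma_{\sigma*}\cO=\bigoplus_n i_{a*}L^{\otimes n}$.

The line bundle $L$ is associated with the torsor $(x,y)\mapsto\Isom(\sigma x,y)$, on which a pair $(u,v)$ of automorphisms of $x$ and $y$ acts by $\sigma(u)^{-1}v$. So $L$ has weight $(-1,1)$ exactly when $\sigma$ is the identity on stabilizers. In that case $\sigma$ gives a morphism of $\Gm$-gerbes $\cX_S\to a^*\cX_S$, and is therefore an isomorphism.
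\end{proof}

Since $i_a$ is a regular immersion and $Z_a\simeq X_S$, the sheaf $\cO_\sigma$ is perfect and $S$-flat, and its formation commutes with base change. Its annihilator determines $a$, and $i_{a*}$ is fully faithful on sheaves. Hence $\sigma\mapsto\cO_\sigma$ is a fully faithful functor $\cAut_{\cX}\to\cR_{\cX}$.

\begin{pg}\label{P:conv}
Let $\cX_i\to X_i$ be $\Gm$-gerbes over varieties. A \emph{kernel} from $\cX_1$ to $\cX_2$ over $S$ is a perfect complex $P$ of weight $(-1,1)$ on $(\cX_1\times\cX_2)_S$. By smoothness, kernels over $k$ are just the objects of $D(\cX_1\times\cX_2)^{(-1,1)}$. The convolution of $P$ with a kernel $Q$ from $\cX_2$ to $\cX_3$ is
$$
Q*P=\pr_{13*}(\pr_{12}^*P\otimes\pr_{23}^*Q).
$$
The tensor product has weight $0$ in the middle variable, so the pushforward is taken along the variety $X_2$. Thus $Q*P$ is a kernel. As for schemes, base change and the projection formula show that convolution is associative, commutes with pullback in $S$, and corresponds to composition of the functors $\Phi$.

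In a convolution we may replace $\cO_\sigma$ by all of $\Gamma_{\sigma*}\cO$, because the other summands give terms of nonzero middle weight. The projection formula then yields
$$
\cO_\sigma*P\simeq(\id\times\sigma)_*P,\qquad Q*\cO_\sigma\simeq(\sigma\times\id)^*Q.
$$
In particular $\cO_\sigma*\cO_\tau\simeq\cO_{\sigma\tau}$, and $\one_{\cX}:=\cO_{\id}$ is a unit for convolution.
\end{pg}

\begin{lem}\label{L:inverse}
For $K$ as in \ref{T:main} there is a kernel $K'$ from $\cY$ to $\cX$ with $K*K'\simeq\one_{\cY}$ and $K'*K\simeq\one_{\cX}$.
\end{lem}

\begin{proof}
Let $\cT\to T$ be a $\Gm$-gerbe over a variety. We first check that the objects $E\boxtimes F$, with $E\in D(\cT)^{(-1)}$ and $F\in D(\cX)^{(1)}$, generate $D(\cT\times\cX)^{(-1,1)}$ under cones and direct summands. By \ref{P:cited}(a) some nonzero vector bundle $U$ has this form. If $M$ is a coherent sheaf of weight $(-1,1)$, then $U^\vee\otimes M$ is a sheaf on $T\times X$, hence a quotient of some $\cO_T(-n)^{\oplus m}\boxtimes\cO_X(-n)$. Tensoring with $U$ shows that $M$ is a quotient of an exterior product of vector bundles. With $d=\dim(T\times X)$, we can therefore find an exact sequence
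$$
0\to M'\to U_{2d}\to\cdots\to U_0\to M\to0
$$
in which each $U_j$ is such a product. As $T\times X$ is smooth, the local-to-global spectral sequence gives $\Ext^{2d+1}(M,M')=0$. So $M$ is a direct summand of the complex $U_\bullet$, as required. The same applies with $\cY$ in place of $\cX$.

Now the functor
$$
K*(-)\colon D(\cT\times\cX)^{(-1,1)}\to D(\cT\times\cY)^{(-1,1)}
$$
takes $E\boxtimes F$ to $E\boxtimes\Phi^K(F)$, naturally in $E$ and $F$. By the K\"unneth formula
$$
\Ext^*(E\boxtimes F,E'\boxtimes F')=\Ext^*(E,E')\otimes_k\Ext^*(F,F')
$$
it is fully faithful on generators, hence fully faithful. Its essential image contains generators of the target, and is closed under summands because idempotents split in the source. So it is an equivalence.

Taking $\cT=\cY$ gives $K'$ with $K*K'\simeq\one_{\cY}$. Then $K*(K'*K)\simeq K*\one_{\cX}$, and taking $\cT=\cX$ gives $K'*K\simeq\one_{\cX}$.
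\end{proof}

\section{Proof of Theorem \ref{T:aut}}

\subsection{Proof of (1)}
Put $G=\Aut_X$, and let $\cZ\to Z\simeq X_G$ be the gerbe $\cZ_a\to Z_a$ for the universal automorphism $a$. By \ref{P:cited}(a) there is a vector bundle $E$ on $\cZ$ of weight $(-1,1)$ and constant rank at least $2$. Let $\cB\to\cZ$ be the projective bundle of lines in $E$. The stabilizers act on $E$ by scalars, so $\cB$ is the pullback of a Brauer--Severi scheme $B\to Z$. The morphism $B\to G$ is smooth and locally projective with connected geometric fibers. Its Picard stack is therefore a $\Gm$-gerbe over $\Pic_{B/G}$, which is a scheme locally of finite type over $k$ by \ref{P:cited}(b).

For $S\to G$, the functor $L\mapsto L|_{\cB_S}\otimes\cO(1)$ identifies line bundles on $\cZ_S$ with line bundles on $\cB_S$ of degree $1$ on the fibers over $\cZ_S$. The tautological subbundle $\cO(-1)$ of $E|_{\cB}$ has weight $(-1,1)$. So $L$ has weight $(-1,1)$ exactly when its image has weight zero, that is, comes from $B_S$.

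By \ref{L:dictionary}, $\cAut_{\cX}$ is thus the substack of the Picard stack of $B/G$ defined by having degree $1$ on the fibers of $B\to Z$. This degree is locally constant on $Z_S$, which is proper over $S$, so the substack is open. It is therefore a $\Gm$-gerbe over an open subscheme $\Aut_{\cX}\subset\Pic_{B/G}$. Being the sheaf of isomorphism classes of $\cAut_{\cX}$, this scheme inherits a group law. \qed

\subsection{Proof of (2)}
Two line bundles of weight $(-1,1)$ on $\cZ_{\id}$ differ by a line bundle on $Z_{\id}\simeq X_S$. So by \ref{L:dictionary} the fiber of $\cAut_{\cX}\to\Aut_X$ over the identity is the Picard stack of $X$, a line bundle $M$ corresponding to the kernel $\one_{\cX}\otimes\pr_2^*M$. By the projection formula, convolution of these kernels corresponds to tensor product of line bundles. \qed

\subsection{Proof of (3)}
Lift $\alpha$ to $c\in H^2(X,\mu_N)$, and let $\rho\colon G^0\times X\to X$ be the action. By proper base change, $R^2\pr_{1*}\mu_N$ is locally constant on $G^0$. Its section $\rho^*c-\pr_2^*c$ vanishes at the identity, hence everywhere. So, \'etale locally on $G^0$, the universal automorphism preserves the class of $\cX$ and therefore lifts to $\cX$. By (2), the preimage of $G^0$ in $\Aut_{\cX}$ is then a $\Pic_X$-torsor over $G^0$. Hence $\Aut^0_{\cX}\to G^0$ is flat. Its image is an open subgroup, and so is all of $G^0$. \qed

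\begin{rem}\label{R:kernel}
We have stated (2) in the form recorded in \cite[\S1]{Olander}. The first arXiv version of \cite{Olsson} writes the sequence with identity components throughout. By (2), the kernel of $\Aut^0_{\cX}\to\Aut^0_X$ does have identity component $\Pic^0_X$, but it can be disconnected.

For example, let $C$ be a complex elliptic curve, $e\in C$ a point of order $2$, and $T$ an Enriques surface. Let $\mathbf Z/2$ act on $C$ by translation by $e$, and on $T\times B\Gm$ by tensoring with the $2$-torsion line bundle $\omega_T$. The quotient $\cX$ of $C\times T\times B\Gm$ is a gerbe over $X=(C/\langle e\rangle)\times T$, and translations define a map $C\to\Aut^0_{\cX}$. The point $e$ acts trivially on $X$, and its class in $\Pic_X$ restricts to $\omega_T$ on each copy of $T$. This class is not in $\Pic^0_X$.
\end{rem}

\section{Proof of Theorem \ref{T:R}}

The following lemma concerns schemes only.

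\begin{lem}\label{L:local}
Let $V\to S$ be flat and locally of finite presentation, let $P$ be a perfect complex on $V$, and let $\bar s$ be a geometric point over $s\in S$. Suppose that $P_{\bar s}$ is a sheaf in degree $0$ which is locally generated by one element. Then each $v\in V_s$ has a neighborhood in $V$ on which $P\simeq\cO/I$, where $I$ is a finitely generated ideal and $\cO/I$ is flat over $S$.
\end{lem}

\begin{proof}
Near $v$, represent $P$ by a bounded complex $F^\bullet$ of finite free modules. If a matrix entry of a differential is invertible at $v$, then on a smaller neighborhood we can split off a summand $\cO\xrightarrow{\sim}\cO$ and discard it. So we may assume that all differentials vanish at $v$. For a point $\bar v\in V_{\bar s}$ over $v$ we then have
$$
F^i\otimes\kappa(\bar v)=H^i\bigl(P_{\bar s}\otimes^{\mathbf L}\kappa(\bar v)\bigr).
$$
By hypothesis, this vanishes for $i>0$ and has dimension at most $1$ for $i=0$. Thus $F^i=0$ for $i>0$, and $H^0(P)=\coker(F^{-1}\to F^0)$ has the form $\cO/I$ with $I$ finitely generated.

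For $i<0$ consider the map
$$
u^i\colon\coker(F^{i-1}\to F^i)\to F^{i+1},
$$
whose kernel is $H^i(P)$. Cokernels commute with base change, so the restriction of $u^i$ to $V_{\bar s}$ has kernel $H^i(P_{\bar s})=0$. Its restriction to $V_s$ is then injective as well. By \ref{P:cited}(c), near $v$ all the $u^i$ are injective with $S$-flat cokernel. Hence $P\simeq H^0(P)=\coker(u^{-1})$ near $v$, and this sheaf is flat over $S$.
\end{proof}

\begin{prop}\label{P:open}
Let $P$ be a kernel from $\cX$ to $\cX$ over a $k$-scheme $S$. Let $U\subset S$ be the set of images of those geometric points $\bar s$ for which $P_{\bar s}\simeq\cO_\tau$ for some $\tau\in\cAut_{\cX}(\bar s)$. Then $U$ is open, and $P_U\simeq\cO_\sigma$ for some $\sigma\in\cAut_{\cX}(U)$.
\end{prop}

\begin{proof}
It suffices to show that $P\simeq\cO_\sigma$ over some open set containing $U$, since that open set must then equal $U$. We are therefore free to replace $S$ by an open set containing $U$.

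Put $W=(X\times X)_S$ and $\cW=(\cX\times\cX)_S$. Choose an \'etale cover $V\to W$ which lifts to $\cW$. The lift $V\to\cW$ is smooth and surjective. By \ref{L:dictionary} the sheaves $\cO_\tau$ are locally generated by one element. So the conclusion of \ref{L:local} holds for $P|_V$ on an open set $V'\subset V$ containing all fibers over $U$. The complement of the image of $V'$ is closed in $W$. As $W\to S$ is proper, its image in $S$ is closed, and it does not meet $U$. After removing it from $S$, we may assume that $V'$ covers $W$.

Now $P$ is a sheaf, locally of the form $\cO/I$ with $I$ finitely generated and $\cO/I$ flat over $S$. The ideals $I$ are the restrictions of the annihilator of $P$. This annihilator is a quasi-coherent subsheaf of $\cO_{\cW}$, so it has weight zero and descends to $W$. It defines a closed subscheme $Z\subset W$, flat and finitely presented over $S$, and $P$ is a line bundle of weight $(-1,1)$ on the preimage of $Z$ in $\cW$.

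If $P_{\bar s}\simeq\cO_\tau$, then comparing annihilators shows that $Z_{\bar s}$ is the graph of an automorphism of $X_{\bar s}$. So both projections $Z\to X_S$ are isomorphisms on the fibers over $U$. By \ref{P:cited}(d) they are isomorphisms after shrinking $S$ once more. Then $Z=Z_a$ for some $a\in\Aut_X(S)$, and $P\simeq\cO_\sigma$ by \ref{L:dictionary}.
\end{proof}

\subsection{Completion of the proof of \ref{T:R}}
We saw after \ref{L:dictionary} that $\sigma\mapsto\cO_\sigma$ is fully faithful, and in \ref{P:conv} that it takes composition to convolution. Essential surjectivity is the case $U=S$ of \ref{P:open}. The remaining assertions follow from \ref{T:aut}(1). \qed

\section{Proof of Theorem \ref{T:main}}

Let $\cK_{\cX}(S)$ be the groupoid of all kernels from $\cX$ to $\cX$ over $S$. We regard $\cK_{\cX}$ only as a fibered category with the product $*$. By \ref{P:open}, the inclusion $\cR_{\cX}\subset\cK_{\cX}$ is representable by open immersions, and likewise for $\cY$.

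Take $K'$ as in \ref{L:inverse}, and define conjugation by $K$ to be
$$
\Psi\colon\cK_{\cX}\to\cK_{\cY},\qquad P\mapsto K_S*P*K'_S.
$$
An inverse of $K$ is unique up to isomorphism, so this is the functor considered in \cite[\S7]{Olsson}. It is an equivalence, with quasi-inverse $Q\mapsto K'_S*Q*K_S$. We have $\Psi(\one_{\cX})\simeq\one_{\cY}$, and a fixed isomorphism $K'*K\simeq\one_{\cX}$ gives natural isomorphisms
$$
\Psi(P)*\Psi(Q)\simeq K_S*P*(K'*K)_S*Q*K'_S\simeq\Psi(P*Q).
$$
These respect associativity, because cancellations of $K'*K$ in different positions commute. So $\Psi$ is a monoidal equivalence, and in particular it preserves inverses.

By \ref{T:R}, both $\cR_{\cX}$ and $\cR_{\cY}$ contain the unit and are closed under products and inverses. Consequently
$$
\cH=\cR_{\cX}\cap\Psi^{-1}(\cR_{\cY})\qquad\text{and}\qquad
\cH'=\Psi(\cR_{\cX})\cap\cR_{\cY}
$$
are open subgroup stacks of $\cR_{\cX}$ and $\cR_{\cY}$, and $\Psi$ restricts to an isomorphism of group stacks $\cH\to\cH'$. They are the preimages of open subgroups of $\Aut_{\cX}$ and $\Aut_{\cY}$, so their identity components are $\cR^0_{\cX}$ and $\cR^0_{\cY}$. Therefore $\Psi$ restricts to an isomorphism $\cR^0_{\cX}\to\cR^0_{\cY}$. Passing to sheaves of isomorphism classes gives $\Aut^0_{\cX}\simeq\Aut^0_{\cY}$. \qed

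\end{document}
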